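\documentclass[aps,prl,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\av#1{\left\langle#1\right\rangle}
\def\Pr{\operatorname{Prob}}
\def\LL{\mathcal{L}}
\begin{document}

\title{Lower Bound on the Tails of Longitudinal Velocity Increment\\
in Decaying Homogeneous Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tails of the longitudinal velocity increment $U_r$ are studied, without
closure, for the unforced three-dimensional Navier--Stokes equation in a
periodic box. The initial field is Gaussian, with a spectrum such as
$k^4\exp(-2k^2)$. At any fixed time, and uniformly for viscosities
$\nu\le\nu_0r^3$, we prove that $\pm U_r\ge\lambda$ has probability at least
$\exp\{-C[\lambda^5+\ln^{5/2}(e/r)]\}$. Hence
(1) the width of an exponential tail cannot shrink faster than $\ln^{-2}(e/r)$,
and (2) a stretched exponential whose width shrinks as a power of $r$ must have
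a stretching exponent tending to zero. This excludes the infinite Reynolds
number law predicted from fitted conditional averages. We also prove that
(3) at any viscosity, a direction-averaged stretched exponential tail heavier
than Gaussian has the same exponent at all separations, and the same width
within a factor of two.
\end{abstract}
\maketitle

The tails of the probability density function (PDF) of the velocity increment
record how often a turbulent flow changes sharply over a short distance $r$.
They have been fitted by mixtures of Gaussians \cite{cgh}, by stretched
exponentials $\exp(-x^\rho)$ with $\rho$ depending on $r$ \cite{kss}, and by
exponentials \cite{po}. Takahashi, Kambe, Nakano, Gotoh and Yamamoto \cite{tk}
fitted two conditional averages in a simulation of decaying turbulence. They
concluded that the tail remains exponential at infinite Reynolds number, and
that $\rho$ does not go to zero at small scales. Later simulations indicate
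that jumps comparable with the rms velocity survive at small $r$ in the
transverse increment, and attribute them to vortex sheets \cite{isy}. For the
longitudinal increment they leave the matter open, although there is recent
evidence from a shear flow \cite{gb}. Rigorous results on intermittency, such
as those of Ref.~\cite{ddii}, rest on hypotheses about the dissipation. In this
letter we derive a lower bound on both tails from the Navier--Stokes equation
alone, for the ensemble of Ref.~\cite{tk}. We know of no earlier bound of this
kind that is uniform in the viscosity.

Let the velocity $v$ be solenoidal and $2\pi$-periodic, and let it obey
\begin{equation}
 \LL v+v\cdot\nabla v+\nabla p=0,\qquad \LL=\partial_t-\nu\nabla^2 .
 \label{ns}
\end{equation}
The initial field is $v_0=\sum_j\gamma_j\phi_j$. Each $\phi_j$ is a real
solenoidal Fourier mode, namely a unit polarization vector times
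$\cos(k_j\cdot x)$ or $\sin(k_j\cdot x)$. The $\gamma_j$ are independent
centered Gaussians. Their standard deviations $\sigma_j$ depend only on $|k_j|$
and satisfy
\begin{equation}
 \sigma_j\le Ce^{-c|k_j|^2},\qquad \sigma_j>0\ \text{ for }\ |k_j|^2=2,3 .
 \label{sig}
\end{equation}
The spectrum $k^4\exp(-2k^2)$ of Ref.~\cite{tk} is the case
$\sigma_j\propto|k_j|e^{-|k_j|^2}$. Global regularity is not assumed: $v$ may
be any measurable choice of Leray--Hopf solution. Probabilities and averages
are taken over $v_0$ and over a uniformly distributed point $x$. We write
\[
 U_r=v_1(x+r\hat x_1,t)-v_1(x,t),\qquad S_2=\av{U_r^2},\qquad
 \Lambda=\ln(e/r).
\]
The letters $C$ and $c$ denote positive constants that may change from line to
line.

The conditional average method \cite{sy,pc} describes the PDF $P(u)$ of
$u=U_r/\sqrt{S_2}$ through
\[
 h(u)=-\sqrt{S_2}\,\frac{\av{\nabla^2U_r|u}}{\av{|\nabla U_r|^2}},\qquad
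 g(u)=\frac{\av{|\nabla U_r|^2\,|u}}{\av{|\nabla U_r|^2}} .
\]
When these functions exist, homogeneity gives
\begin{equation}
 (Pg)'=-Ph,\qquad \int Pg\,du=1 .
 \label{pg}
\end{equation}
The fits $h=c_0u+c_1u^2$ and $g=a_0+a_1u+a_2u^2$ of Ref.~\cite{tk} yield a tail
$e^{-\beta u}$ with $\beta=c_1/a_2$. Take $S_2\propto r^{2/3}$ and the scaling
$\beta\propto r^{0.17}$ quoted there. An increment of order one would then have
probability about $\exp(-cr^{-0.16})$. Our main result shows that it is far
more likely.

\medskip\noindent
\textbf{Theorem 1.} \emph{Fix $t>0$. There are $C,\nu_0>0$, depending only on
$t$ and the $\sigma_j$, such that for $0<r\le1$, $0<\nu\le\nu_0r^3$,
$\lambda\ge0$ and either sign,}
\begin{equation}
 \Pr\{\pm U_r\ge\lambda\}\ \ge\
 \exp\!\left[-C\left(\lambda^5+\Lambda^{5/2}\right)\right].
 \label{main}
\end{equation}
\emph{The constants are uniform for $t$ in a compact subset of $(0,\infty)$.}

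\medskip
At high Reynolds number the range $(\nu/\nu_0)^{1/3}\le r\le1$ extends deep
into the inertial range. The second result concerns the other order of limits,
$\lambda\to\infty$ at fixed $r$ and $\nu$. Let
$\tilde U_r=e\cdot[v(x+re,t)-v(x,t)]$, where the unit vector $e$ is also
uniformly distributed. For a random variable $Z$ put
\[
 K_\rho(Z)=\limsup_{p\to\infty}p^{-1/\rho}\av{|Z|^p}^{1/p}.
\]
If $-\ln\Pr\{|Z|>\lambda\}\sim(\lambda/W)^\rho$, Stirling's formula shows that
$K_\rho(Z)$ is the width $W$ times a constant depending only on $\rho$.

\medskip\noindent
\textbf{Theorem 2.} \emph{For all $\nu>0$, $t>0$, $0<r<\pi$ and $0<\rho<2$,}
\begin{equation}
 K_\rho(|v|)\le K_\rho(\tilde U_r)\le2K_\rho(|v|).
 \label{far}
\end{equation}

\medskip
To prove Theorem 1 we follow a special solution that forms a vortex sheet of
thickness $r$, and estimate the probability of staying near it. The strategy is
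that of the instanton method \cite{fklm}, but all fluctuations about the
special solution are controlled. That solution is a two-dimensional flow
advecting a third velocity component. Such flows are a classical source of
gradient growth \cite{yu,jy}, but they have probability zero in our ensemble.
The difficulty is their instability to three-dimensional disturbances. The
shear in the sheet is of order $1/r$, so that the usual energy estimate allows
an amplification exponentially large in a power of $1/r$. We reduce it to a
power of $1/r$.

\medskip\noindent
\textbf{Proposition.} \emph{There are absolute constants $B_0\ge1$, $K$, $C$,
$c$ and $\nu_1\le1$ with the following property. Let $0<r\le1$,
$0<\nu\le\nu_1r^3$, $B\ge B_0$, and choose a sign. There is a solenoidal field
$\bar v_0$ on the shells $|k|^2=2,3$, with Fourier coefficients bounded by
$C(\Lambda+B)$, such that if $w_0=v_0-\bar v_0$ satisfies}
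\begin{equation}
 \sum_k|\hat w_0(k)|\,e^{KB|k|}\le r^Ke^{-KB},
 \label{small}
\end{equation}
\emph{then $v$ is smooth for $0\le t\le1$, and $\pm U_r(x,1)\ge B$ for all $x$
in a ball of radius $cr$.}

\medskip
The Proposition is proved in (i)--(iv), where all constants are absolute.
Theorems 1 and 2 are proved in (v) and (vi).

\medskip\noindent
(i) \emph{The reference flow.}
Put $\alpha=x_1-x_3$, $m=(1,0,1)$, $D=m\cdot\nabla$, and
\[
 V=Ae^{-3\nu t}\left(-\tfrac12\sin\alpha\cos x_2,\ \cos\alpha\sin x_2,\
 \tfrac12\sin\alpha\cos x_2\right).
\]
Then $\nabla\cdot V=0$, $DV=0$, $\LL V=0$, and
$V\cdot\nabla V=A^2e^{-6\nu t}\nabla(\frac14\sin^2\alpha+\frac12\sin^2x_2)$.
Thus $V$ solves (\ref{ns}). The eigenvalues of its strain are zero and
\[
 \pm Ae^{-3\nu t}\left(\cos^2\alpha\cos^2x_2
 +\tfrac18\sin^2\alpha\sin^2x_2\right)^{1/2},
\]
so the strain has operator norm at most $A$. Moreover $|\nabla^jV|\le CA2^j$,
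where $|\cdot|$ is the Euclidean norm of a tensor. We fix $A$ by
\begin{equation}
 \int_0^1Ae^{-3\nu t}\,dt=\ln\cot(r/4).
 \label{A}
\end{equation}
Since $\nu\le r^3\le1$, this gives $1\le A\le\ln(1/r)+C$.

Let $\theta$ solve
\begin{equation}
 \LL\theta+V\cdot\nabla\theta=0,\qquad\theta|_{t=0}=\pm B\sin\alpha,
 \label{th}
\end{equation}
and put $X=\theta m$. As $D\theta=0$, the field $\bar v=V+X$ is an exact
solution of (\ref{ns}). Its initial value is the field $\bar v_0$ of the
Proposition.

\medskip\noindent
(ii) \emph{The sheet.}
Suppose that $\LL f+V\cdot\nabla f+\nabla p=\Phi$, with either $p=0$ or
$\nabla\cdot f=0$. Let $N_n=|\nabla^nf|_2$, where $|\cdot|_2$ is the $L^2$
norm. Differentiate $n$ times and pair the result with $\nabla^nf$. Transport
and pressure drop out, and viscosity has the good sign. In the $n$ terms with
one derivative on $V$, only the strain contributes. Therefore
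\begin{equation}
 \frac{dN_n}{dt}\le nAN_n+CA\sum_{j=2}^n\binom nj2^jN_{n-j+1}+|\nabla^n\Phi|_2 ,
 \label{basic}
\end{equation}
where time derivatives of norms are upper right derivatives. When $p=0$, the
maximum principle for $|\nabla^nf|^2$ gives the same inequality for sup norms.

Define a shrinking length $\ell(t)$ by
\begin{equation}
 -\dot\ell/\ell=A+2+C_1A\ell,\qquad\ell(0)=1 .
 \label{ell}
\end{equation}
This equation is linear in $1/\ell$ and gives $1/\ell\le(1+C_1)e^{A+2}$ on
$[0,1]$. Hence
\begin{equation}
 cr\le\ell\le1 .
 \label{lr}
\end{equation}
It is essential here that the leading coefficient of $A$ in (\ref{ell}) is one.

Apply the sup norm version of (\ref{basic}) to $\theta$. Multiply by
$(2\ell)^n/n!$, sum up to any finite order, and put $l=n-j+1$ in the double
sum. Since $\sum_{j\ge2}2^j(2\ell)^{j-1}/j!\le C\ell$, we obtain
\[
 \frac d{dt}\sum_n\frac{(2\ell)^n}{n!}N_n
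 \le\left(\frac{\dot\ell}{\ell}+A+CA\ell\right)
 \sum_nn\frac{(2\ell)^n}{n!}N_n\le0
\]
if $C_1$ is large. The sum is at most $CB$ initially, so
\begin{equation}
 \sup|\nabla^n\theta|\le CB\,n!\,(2\ell)^{-n}\qquad(n\ge0).
 \label{thn}
\end{equation}

Let $\theta^0$ solve (\ref{th}) with the same $V$ but without diffusion. It
also satisfies (\ref{thn}). The maximum principle, applied to
$(\LL+V\cdot\nabla)(\theta-\theta^0)=\nu\nabla^2\theta^0$, gives
$|\theta-\theta^0|\le C\nu Br^{-2}\le B/10$ when $\nu_1$ is small.

The plane $x_2=0$ is invariant under $V$, and on it
$\dot\alpha=-Ae^{-3\nu t}\sin\alpha$. By (\ref{A}), $\tan(\alpha/2)$ is
multiplied by $\tan(r/4)$ in unit time. The particles starting from
$\alpha=-\pi/2$ and $\pi/2$ thus arrive at $\alpha=-r/2$ and $r/2$. At $t=1$
the increment of $\pm\theta^0$ from $x_*=(-r/2,0,0)$ to $x_*+r\hat x_1$ is
therefore $2B$, and that of $\pm\theta$ is at least $1.8B$.

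Since $|\nabla\theta|\le CB/r$, the latter increment is at least $1.6B$ on a
ball of radius $cr$ about $x_*$. The increment of $V$ is at most $CAr\le C$,
and $\bar v_1=V_1+\theta$. For $B_0$ large, the Proposition follows once we
show that $w=v-\bar v$ is smooth and
\begin{equation}
 \sup|w|\le1\qquad(0\le t\le1).
 \label{goal}
\end{equation}

\medskip\noindent
(iii) \emph{Removal of the shear.}
The disturbance must solve
\begin{equation}
 \LL w+\bar v\cdot\nabla w+w\cdot\nabla\bar v+w\cdot\nabla w+\nabla p=0 .
 \label{w}
\end{equation}
The dangerous term is $(w\cdot\nabla\theta)m$. Much of it describes a mere
displacement of the sheet. We separate that part by a viscous version of the
Lagrangian displacement \cite{fr}. With $[Y,Z]=Y\cdot\nabla Z-Z\cdot\nabla Y$,
set
\begin{equation}
 w=\chi+\psi,\qquad\psi=[X,\xi]=\theta D\xi-(\xi\cdot\nabla\theta)m .
 \label{sub}
\end{equation}
Here $\xi$ and $\chi$ are solenoidal, $\xi(0)=0$, $\chi(0)=w_0$, and
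\begin{align}
 \LL\xi+V\cdot\nabla\xi&=\xi\cdot\nabla V+\chi,\label{xi}\\
 \LL\chi+V\cdot\nabla\chi+\nabla p&=-\chi\cdot\nabla V-2\theta D\chi
   -2\theta(D\xi)\cdot\nabla V-\theta^2D^2\xi\nonumber\\
 &\quad+2\nu[\partial_iX,\partial_i\xi]-w\cdot\nabla w,\label{chi}
\end{align}
with summation over $i$.

We claim that every smooth solution of (\ref{xi}) and (\ref{chi}) gives a
solution of (\ref{w}). The bracket of solenoidal fields is solenoidal, so
$\nabla\cdot w=0$. We have $\LL X=-[V,X]$ and $\LL\xi=\chi-[V,\xi]$, and the
Jacobi identity gives
\[
 \LL\psi=-[V,\psi]+[X,\chi]-2\nu[\partial_iX,\partial_i\xi].
\]
Using $DV=0$ and $D\theta=0$, we also find
\begin{align*}
 -[V,\psi]+V\cdot\nabla\psi+\psi\cdot\nabla V
   &=2\psi\cdot\nabla V=2\theta(D\xi)\cdot\nabla V,\\
 [X,\chi]+X\cdot\nabla\chi+\chi\cdot\nabla X&=2\theta D\chi,\\
 X\cdot\nabla\psi+\psi\cdot\nabla X&=\theta^2D^2\xi .
\end{align*}
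In the last line the two terms $\theta(D\xi\cdot\nabla\theta)m$ cancel. Adding
these identities turns (\ref{chi}) into (\ref{w}), as claimed.

Derivatives of $\theta$ now occur only in the viscous and nonlinear terms. The
remaining terms allow growth at a rate of order $A+B|m\cdot k|$, whatever the
thickness of the sheet. This resembles Howard's bound for parallel flows
\cite{ho}.

\medskip\noindent
(iv) \emph{Stability of the sheet.}
The Kelvin--Helmholtz growth $B|m\cdot k|$ is compensated by analyticity, as in
the theory of vortex sheets and thin vortex layers \cite{ssbf,cls}. Our norms
are of the type used in Ref.~\cite{kv}, but with two radii. Write
$f=\sum_sf_s$, where $f_s$ contains the modes with $m\cdot k=s$, and define
\[
 \|f\|=\sum_{s\in\mathbb Z}\sum_{n\ge0}e^{R|s|}\mu_n|\nabla^nf_s|_2,\qquad
 \mu_n=\frac{(n+1)^2\ell^n}{n!},\qquad R=C_2B(1-t).
\]
Let $\|f\|'$ be the same sum with an extra factor $n$. We need four
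inequalities.

(a) Since $\mu_n\le(n+1)\mu_{n+1}/\ell$, we have
$\|\nabla f\|\le\ell^{-1}\|f\|'$.

(b) If $D\varphi=0$, multiplication by $\varphi$ preserves $s$. Since
$\binom nj\mu_n\le\mu_j\mu_{n-j}$,
\[
 \|\varphi f\|\le\|f\|\sum_n\mu_n\sup|\nabla^n\varphi| .
\]
The last sum is at most $CA$ for $\varphi=\nabla V$. By (\ref{thn}) it is at
most $CB\ell^{-j}$ for $\varphi=\nabla^j\theta$, $j=0,1,2$.

(c) The embedding $H^2\subset L^\infty$ and the inequality
$\ell^n/n!\le\ell^{-2}\mu_{n+2}$ give
\[
 \sum_{s,n}e^{R|s|}\frac{\ell^n}{n!}\sup|\nabla^nf_s|\le C\ell^{-2}\|f\| .
\]
In particular $\sup|f|\le C\ell^{-2}\|f\|$. In the Leibniz expansion of a
product, use $(n+1)^2\le2(j+1)^2+2(n-j+1)^2$ and take the $L^2$ norm of the
factor that carries the square. This gives
$\|f\tilde f\|\le C\ell^{-2}\|f\|\,\|\tilde f\|$.

(d) Since $DV=0$, (\ref{basic}) applies to each $f_s$. With $l=n-j+1\ge1$ we
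have $\binom nj\mu_n\le(j^2\ell^{j-1}/j!)\,l\mu_l$. The weighted double sum is
thus at most $CA\ell\|f\|'$. Fixing $C_1$ large enough for this bound and for
(ii), we get from (\ref{ell})
\begin{equation}
 \frac d{dt}\|f\|\le-2\|f\|'-C_2B\|Df\|+\|\Phi\| .
 \label{en}
\end{equation}

Now let $\kappa$ multiply $f_s$ by $A+B(1+|s|)$. It commutes with derivatives
and with multiplication by $V$. Put
\[
 Y=\|\chi\|+\|\kappa\xi\|,\qquad
 Y_1=\|\chi\|'+\|\kappa\xi\|',\qquad
 Y_2=\|D\chi\|+\|\kappa D\xi\| .
\]
By (b), the right-hand side of (\ref{xi}) multiplied by $\kappa$, and the first
four terms on the right of (\ref{chi}), have total norm at most
\[
 C(A+B)Y+CBY_2 .
\]
The viscous term is
$2\nu[(\partial_i\theta)D\partial_i\xi-(\partial_i\xi\cdot\nabla\partial_i\theta)m]$.
By (a) and (b) its norm is at most
\[
 C\nu B\left(\ell^{-1}\|\nabla D\xi\|+\ell^{-2}\|\nabla\xi\|\right)
 \le C\nu\ell^{-3}Y_1 .
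\]
Applying (a) and (b) to (\ref{sub}) and to its gradient, we find
$\|w\|\le C\ell^{-1}Y$ and $\|\nabla w\|\le C\ell^{-2}(Y+Y_1)$. Then (c) gives
\[
 \|w\cdot\nabla w\|\le C\ell^{-5}Y(Y+Y_1).
\]
Using (\ref{en}) for $\kappa\xi$ and for $\chi$, we arrive at
\begin{equation}
 \frac{dY}{dt}\le\left[C(A+B)+C\ell^{-5}Y\right]Y
 -\left[2-C\nu\ell^{-3}-C\ell^{-5}Y\right]Y_1-(C_2-C)BY_2 ,
 \label{Y}
\end{equation}
where $C$ does not depend on $C_2$ or $\nu_1$.

Choose $C_2\ge C$. By (\ref{lr}) we can choose $\nu_1$ so that
$C\nu\ell^{-3}\le1$. We can also choose an absolute $\epsilon>0$ so that
$Y\le\epsilon r^5$ implies both $C\ell^{-5}Y\le1$ and
$\sup|w|\le C\ell^{-3}Y\le1$. As long as $Y\le\epsilon r^5$, (\ref{Y}) yields
\[
 Y(t)\le e^{C(A+B)}Y(0)\le Cr^{-C}e^{CB}Y(0).
\]
Initially $\ell=1$, and $|s|\le\sqrt2|k|$, so that
\[
 Y(0)=\|w_0\|\le C\sum_k|\hat w_0(k)|e^{(\sqrt2C_2B+2)|k|}.
\]
For $K$ large, (\ref{small}) therefore keeps $Y\le\epsilon r^5/2$, and by
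continuity this holds on all of $[0,1]$.

These estimates are to be carried out for the Galerkin truncation of (\ref{xi})
and (\ref{chi}), for which all the sums converge. The truncation is an
orthogonal projection that commutes with derivatives, so it does not affect
(\ref{basic}). The bound on $Y$ controls every Sobolev norm independently of
the truncation, and the equations then control the time derivatives. A
subsequence converges to a smooth solution satisfying (\ref{goal}). By (iii),
$\bar v+w$ is a smooth solution of (\ref{ns}). Every Leray--Hopf solution with
the same initial field coincides with it, by weak--strong uniqueness \cite{se}.
The Proposition is proved.

\medskip\noindent
(v) \emph{Probability of the sheet.}
From here on, constants may depend on $t$ and the $\sigma_j$. The field
$t\,v(x,t\tau)$ solves (\ref{ns}) in the time $\tau$, with viscosity $t\nu$ and
initial value $tv_0$. We apply the Proposition to it, with $\nu_0=\nu_1/t$ and
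$B=\max(B_0,t\lambda)$. Let $\bar\gamma_j$ be the coefficients of $\bar v_0$.
Since $\sum_je^{-|k_j|}$ converges, (\ref{small}) holds if
\begin{equation}
 |t\gamma_j-\bar\gamma_j|\le\delta_j
 =c\,r^K\exp[-KB-(KB+1)|k_j|]\quad\text{for all }j .
 \label{box}
\end{equation}
These events are independent. Put $k_*=C_3(B+\Lambda^{1/2})$ with $C_3$ large.

For $|k_j|\ge k_*$ we have $\bar\gamma_j=0$, and (\ref{sig}) gives
$\delta_j\ge2|k_j|t\sigma_j$. The $j$th condition fails with probability at
most $e^{-2|k_j|^2}$. All these conditions thus hold together with probability
at least $1/2$.

There are at most $Ck_*^3$ other modes, and for each of them
$\delta_j\ge e^{-Ck_*^2}$. If $\bar\gamma_j=0$, the condition has probability
at least $e^{-Ck_*^2}$, because $\sigma_j\le C$. For the boundedly many modes
with $\bar\gamma_j\ne0$ we have $\sigma_j>0$, and the Gaussian density costs a
further factor $e^{-C(\Lambda+B)^2}$.

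Finally, $x$ falls in the ball of the Proposition with probability at least
$cr^3$. Hence
\[
 \Pr\{\pm U_r\ge\lambda\}\ge cr^3\exp\!\left[-Ck_*^5-C(\Lambda+B)^2\right],
\]
which implies (\ref{main}). All the constants are locally uniform in $t>0$.
This proves Theorem 1.

\medskip\noindent
(vi) \emph{The far tail at fixed separation.}
The upper bound in (\ref{far}) is the triangle inequality. For the lower bound,
fix an integer $j\ge1$ and a point $x$ with $v(x)\ne0$. Put $d=v(x)/|v(x)|$ and
\[
 \varphi(e)=(j+1)\left(\frac{1+d\cdot e}2\right)^j ,
\]
and let $\oint$ denote the mean over the unit sphere. Then $\oint\varphi=1$,
$0\le\varphi\le j+1$, and $\oint\varphi\,e\cdot v(x)=|v(x)|\,j/(j+2)$.
Incompressibility gives
\[
 \left|\oint\varphi\,e\cdot v(x+re)\right|
 =\frac1{4\pi r^2}\left|\int_{|y|<r}v(x+y)\cdot\nabla_y\varphi(y/r)\,dy\right|
 \le Cj^2r^{-3/2}|v|_2 .
\]
For $v\in L^2$ this holds at almost every $x$, by mollification, since
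$\varphi$ is a polynomial in $d$ and $e$. Jensen's inequality now yields
\[
 \frac j{j+2}|v(x)|\le\left[(j+1)\oint|\tilde U_r|^p\right]^{1/p}
 +Cj^2r^{-3/2}|v|_2 .
\]
The energy does not increase and $v_0$ is Gaussian, so
$\av{|v|_2^p}^{1/p}\le C\sqrt p$. Thus
\[
 \frac j{j+2}\av{|v|^p}^{1/p}\le(j+1)^{1/p}\av{|\tilde U_r|^p}^{1/p}
 +Cj^2r^{-3/2}\sqrt p .
\]
Divide by $p^{1/\rho}$, and let first $p$ and then $j$ go to infinity. The last
term disappears because $\rho<2$. This proves Theorem 2.

\medskip
We now collect the consequences for the PDF, beginning with large Reynolds
numbers. The laws of $U_r$ have bounded second moments, and the sets
$\{\pm U_r\ge\lambda\}$ are closed. Subsequential limit laws therefore exist as
$\nu\to0$, and each obeys (\ref{main}), for any $0<r\le1$. Suppose that in such
a limit, or for $\nu\le\nu_0r^3$, one of the tails satisfies
\[
 \Pr\{\pm U_r\ge\lambda\}\le M\exp[-(\lambda/W)^\rho]\qquad(\lambda\ge1).
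\]
Here $M$, $W$ and $\rho$ may depend on $r$ and $\nu$. We require only
$\ln M\le\Lambda^{5/2}$, which for small $r$ admits any power of $r$ as a
prefactor. Taking $\lambda=\Lambda^{1/2}$ in (\ref{main}) gives
\begin{equation}
 (\Lambda^{1/2}/W)^\rho\le C\Lambda^{5/2}.
 \label{W}
\end{equation}
For an exponential tail $W=\sqrt{S_2}/\beta$, and (\ref{W}) becomes
\begin{equation}
 \beta(r)\le C\sqrt{S_2(r)}\,\ln^2(e/r).
 \label{beta}
\end{equation}
With $S_2\propto r^{2/3}$ the slope must vanish at least like $r^{1/3}$, up to
logarithms. Both $\beta\propto r^{0.17}$ and a constant $\beta$ are excluded.
If instead $W$ is bounded by a fixed positive power of $r$, then (\ref{W})
forces
\begin{equation}
 \rho\le C\,\frac{\ln\Lambda}{\Lambda}\ \longrightarrow\ 0\qquad(r\to0).
 \label{rho}
\end{equation}

The bound also restricts the ratio $q=h/g$, without any fit. Put
$u_0=\Lambda^{1/2}/(2\sqrt{S_2})$, and suppose that (\ref{pg}) holds, with
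$g\ge\exp(-\Lambda^{5/2})$ and $q\ge q_0>0$ for $u\ge u_0$. The function
$T(u)=\int_u^\infty Pg$ then satisfies
$-T'=Pg=\int_u^\infty qPg\ge q_0T$, and $T(u_0)\le1$. Hence
$\Pr\{u\ge2u_0\}\le\exp(\Lambda^{5/2}-q_0u_0)$. Comparison with (\ref{main})
gives
\[
 q_0\le C\sqrt{S_2(r)}\,\ln^2(e/r).
\]
If $S_2$ vanishes as a power of $r$, the ratio $q$ therefore cannot stay on a
plateau of order one at large $u$.

At a fixed Reynolds number, Theorem 2 leads to a similar conclusion. Suppose
that the direction-averaged far tails at two separations are stretched
exponentials, and that one of them has $\rho<2$. Then (\ref{far}) shows that
the exponents are equal and the widths differ by at most a factor of two. In
particular, if the far tail is exponential throughout a range of $r$, its slope
there is proportional to $\sqrt{S_2(r)}$ within a factor of two. Exponents
$\rho<2$ that vary with $r$, as in Ref.~\cite{kss}, can describe this ensemble
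only at intermediate amplitudes.

These statements concern the ensemble in a fixed box, and not the spatial
statistics of one typical realization. The constants have not been evaluated,
and the events used are very rare. There is thus no conflict with the fits of
Ref.~\cite{tk} over the amplitudes measured there. We prove no matching upper
bound, and do not claim that the powers $5$ and $5/2$ in (\ref{main}) are
optimal. Theorem 1 keeps $\av{|U_r|^p}^{1/p}$ above a positive constant for
$p\ge\Lambda^{5/2}$, but it does not bound the scaling exponent of any fixed
order.

Reference \cite{tk} closes by asking whether, at ever smaller scales and higher
Reynolds numbers, the stretching exponent goes to zero. Its answer was no. For
the Gaussian ensemble used there, (\ref{rho}) gives the opposite answer for any
stretched exponential law whose width scales as a power of $r$. An exponential
tail is possible only if its width, in physical units, shrinks no faster than
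$\ln^{-2}(e/r)$.

\end{document}
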